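\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newenvironment{proof}{\begin{trivlist}
    \item[\hskip\labelsep{\it Proof.}]}{\hfill$\Box$\end{trivlist}}

\allowdisplaybreaks

\begin{document}

\title{Optimal $\LL_2$ discrepancy bounds for higher order digital sequences by counting points}
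\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of [J. Dick and F. Pillichshammer, Acta Arith., {\bf 162}, 65--99, 2014] that in every dimension $s$ there is an explicit infinite sequence $\cS_s$ in $[0,1)^s$ with
$$\LL_{2,N}(\cS_s)\le C_s N^{-1}(\log N)^{(s-1)/2}\sqrt{S(N)}\quad\mbox{for all } N\ge 2,$$
where $S(N)$ is the number of ones in the binary expansion of $N$. Each Haar coefficient of the discrepancy function is a weighted sum of counting errors, and for these errors the trivial estimate suffices. Neither Walsh series nor dual nets are needed, and all Haar levels are treated alike. The proof, including the construction, uses only the Chinese remainder theorem, Parseval's identity and the triangle inequality. It applies to all digital $(t,s)$-sequences over $\FF_2$ of order at least two.
\end{abstract}

\section{Introduction and statement of the main results}

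This paper concerns the mean square error with which the initial segments of a sequence $\cS_s=(\bsx_0,\bsx_1,\ldots)$ in $[0,1)^s$ approximate the volumes of boxes anchored at the origin. For $N\in\NN=\{1,2,\ldots\}$ and a Borel set $J\subseteq[0,1)^s$ of volume $\lambda(J)$, the {\it counting error} is
$$D_N(J)=\#\{0\le n<N\,:\,\bsx_n\in J\}-N\lambda(J).$$
Thus $D_N$ is a finite signed measure. With $[\bszero,\bsy)=[0,y_1)\times\cdots\times[0,y_s)$, the {\it $\LL_2$ discrepancy} is
$$\LL_{2,N}(\cS_s)=\frac1N\left(\int_{[0,1]^s}D_N([\bszero,\bsy))^2\rd\bsy\right)^{1/2}.$$
The same formula defines $\LL_{2,N}(\cP_{N,s})$ for a set $\cP_{N,s}$ of $N$ points. We write $A\ll_s B$ if $A\le c_sB$ with $c_s$ depending on $s$ alone, and we put $\NN_0=\NN\cup\{0\}$.

Roth~\cite{Roth} proved that $N\LL_{2,N}(\cP_{N,s})$ is always at least of order $(\log N)^{(s-1)/2}$. This order is attained, by Davenport~\cite{dav} for $s=2$ and by Roth~\cite{Roth4} in general. The first explicit examples in all dimensions are due to Chen and Skriganov~\cite{CS02}. For sequences, Proinov~\cite{pro85} showed that $N\LL_{2,N}(\cS_s)$ is at least of order $(\log N)^{s/2}$ infinitely often.

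Dick and Pillichshammer~\cite{DP14} matched Proinov's bound with the order $5$ digital sequences of Dick~\cite{D07,D08}. They expand the squared discrepancy in a double Walsh series and count pairs of elements of dual nets. Dick~\cite{D14} treated order $2$ sequences, at the cost of a higher power of the digit sum of $N$. The shortest earlier route to the order $(\log N)^{s/2}$ that we know is that of Dick, Hinrichs, Markhasin and Pillichshammer~\cite{DHMP}, who obtain it for order $2$ sequences and for the $\LL_p$ discrepancy with any finite $p$. They split the first $N$ points into shifted nets and estimate the Haar coefficients separately on coarse and fine levels. The decisive estimate, for the coarse levels, is adapted from Markhasin~\cite[Lemma~5.9]{M15}, where it is again derived from Walsh series and a count in the dual net. The recent work~\cite{KNP} on the periodic $\LL_2$ discrepancy rests on the same estimate.

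\subsection{The main results}

Our purpose is to give a simple and self-contained proof of the main theorem of~\cite{DP14}, including its dependence on the binary sum of digits $S(N)$.

\begin{theorem}[Dick and Pillichshammer]\label{thm1}
In every dimension $s\in\NN$ there is an explicit infinite sequence $\cS_s$ in $[0,1)^s$ with
$$\LL_{2,N}(\cS_s)\ll_s\frac{(\log N)^{(s-1)/2}}{N}\sqrt{S(N)}\ll_s\frac{(\log N)^{s/2}}{N}\quad\mbox{for all } N\ge2.$$
\end{theorem}

The theorem of Chen and Skriganov follows in a few lines.

\begin{corollary}\label{cor1}
For all $s\in\NN$ and $N\ge2$ there is an explicit set $\cP_{N,s}$ of $N$ points in $[0,1)^s$ with
$$\LL_{2,N}(\cP_{N,s})\ll_s\frac{(\log N)^{(s-1)/2}}{N}.$$
\end{corollary}

The proof of Theorem~\ref{thm1} has two steps. First, the integral of a Haar function is a positive combination of indicator functions of sets on which two binary digits differ. This bounds the $\LL_2$ discrepancy of any sequence by its counting errors on such sets (Section~\ref{sec_haar}). Second, complete blocks of indices of a suitable length make no counting error on these sets. Only one incomplete block remains, and we estimate it trivially (Section~\ref{sec_proof}).

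The individual ingredients are known. The use of Haar functions goes back to Roth~\cite{Roth}; for upper bounds see \cite{BLPV,H10,M15,DHMP}. Lemma~\ref{lem_tent} is a form of Fine's formula~\cite{fine} for integrated Walsh functions. Discarding complete blocks is familiar from Halton~\cite{Hal}. That higher order nets are equidistributed on sets with prescribed digits is explained in \cite{DB09} and \cite[Section~1.4]{DP14}. Our contribution is to combine these facts, through Lemmas~\ref{lem_L2} and~\ref{lem_count}, so that this geometric property yields the theorem directly.

\subsection{Explicit constructions of sequences and point sets}\label{sec_construction}

We apply Dick's digit interlacing~\cite{D07,D08}, with factor two, to a polynomial Halton sequence of the kind introduced by Tezuka~\cite{Tez}.

Let $p_1,\ldots,p_{2s}$ be the first $2s$ irreducible polynomials in $\FF_2[z]$, ordered by degree and then lexicographically, and let $e_i=\deg p_i$. To an integer $n=n_0+n_12+n_22^2+\cdots\in\NN_0$, written in base $2$, attach the polynomial $n(z)=n_0+n_1z+n_2z^2+\cdots$. Expand it in base $p_i$:
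$$n(z)=r_0(z)+r_1(z)p_i(z)+r_2(z)p_i(z)^2+\cdots,\qquad\deg r_u<e_i.$$
List the coefficients of $1,z,\ldots,z^{e_i-1}$ in $r_0$, then those in $r_1$, and so on. This gives a string of bits $\eta_{i,1}(n),\eta_{i,2}(n),\ldots\in\{0,1\}$ which is eventually zero. Its first $ue_i$ bits encode the residue of $n(z)$ modulo $p_i^u$ bijectively. Define $\bsx_n=(x_{1,n},\ldots,x_{s,n})\in[0,1)^s$ by
\begin{equation}\label{eq_seq}
x_{j,n}=\sum_{a=1}^\infty\left(\frac{\eta_{2j-1,a}(n)}{2^{2a-1}}+\frac{\eta_{2j,a}(n)}{2^{2a}}\right).
\end{equation}
This is the sequence $\cS_s$ of Theorem~\ref{thm1}.

For Corollary~\ref{cor1} we take the sequence \eqref{eq_seq} in dimension $s-1$ and put
\begin{equation}\label{eq_set}
\cP_{N,s}=\{(n/N,\bsx_n)\,:\,0\le n<N\}.
\end{equation}
For $s=1$ the points are just $n/N$.

\subsection{The general construction principle}

Only one property of the sequence will be used. For $x\in[0,1)$ write $x=\sum_{a\ge1}\xi_a(x)2^{-a}$ with digits $\xi_a(x)\in\{0,1\}$, infinitely many of which are zero. For $\bsk\in\NN_0^s$ put $|\bsk|=k_1+\cdots+k_s$.

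Let $\bsk\in\NN_0^s$ and $\bsb\in\NN^s$. A {\it $(\bsk,\bsb)$-cell} is the set of all $\bsx\in[0,1)^s$ for which the digits
\begin{equation}\label{eq_digits}
\xi_a(x_j),\qquad a\in\{1,\ldots,k_j\}\cup\{k_j+b_j\},\quad 1\le j\le s,
\end{equation}
take prescribed values. Its volume is $2^{-|\bsk|-s}$.

A {\it block of length $2^m$} is a set of indices $\{q2^m,\ldots,(q+1)2^m-1\}$ with $q\in\NN_0$. Given a sequence, we call a Borel set $J$ {\it $m$-fair} if every block of length $2^m$ contains exactly $2^m\lambda(J)$ indices $n$ with $\bsx_n\in J$. A finite disjoint union of $m$-fair sets is $m$-fair.

\begin{definition}\rm\label{def_bal}
Let $\tau\ge0$. A sequence in $[0,1)^s$ is {\it $\tau$-balanced} if, for all $\bsk\in\NN_0^s$ and $\bsb\in\NN^s$, every $(\bsk,\bsb)$-cell is $m$-fair for all integers
$$m\ge|\bsk|+|\bsb|/2+\tau.$$
\end{definition}

\begin{theorem}\label{thm2}
Let $\cS_s$ be $\tau$-balanced and let $N=2^{m_1}+\cdots+2^{m_r}$ with $m_1>\cdots>m_r\ge0$. Then
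$$\LL_{2,N}(\cS_s)\ll_s\frac{2^\tau}{N}\left(\sum_{i=1}^r(m_i+1)^{s-1}\right)^{1/2}.$$
\end{theorem}

\subsection{Geometric properties of the sequences}

\begin{proposition}\label{prop1}
The sequence \eqref{eq_seq} is $\tau$-balanced with $\tau=e_1+\cdots+e_{2s}$.
\end{proposition}

\begin{proof}
Let $m\ge|\bsk|+|\bsb|/2+\tau$. The digits of $x_{j,n}$ come alternately from two strings. Those listed in \eqref{eq_digits} lie among the first $\lceil(k_j+b_j)/2\rceil$ bits of the string that supplies position $k_j+b_j$ and the first $\lceil k_j/2\rceil$ bits of the other. Hence the digits \eqref{eq_digits} of $\bsx_n$ form a fixed subfamily of the bits $\eta_{i,a}(n)$ with $1\le i\le 2s$ and $1\le a\le d_i$, where
$$d_1+\cdots+d_{2s}\le|\bsk|+|\bsb|/2+s.$$
Put $u_i=\lceil d_i/e_i\rceil$ and $P=p_1^{u_1}\cdots p_{2s}^{u_{2s}}$. Then $\deg P\le\sum_{i=1}^{2s}(d_i+e_i-1)\le m$.

On a block of length $2^m$, the polynomial $n(z)$ is a fixed polynomial plus an arbitrary polynomial of degree less than $m$. It therefore meets all residue classes modulo $P$ equally often. By the Chinese remainder theorem, these classes correspond bijectively to the choices of the bits $\eta_{i,a}(n)$ with $1\le i\le 2s$ and $1\le a\le u_ie_i$. Since $u_ie_i\ge d_i$, all choices of the digits \eqref{eq_digits} occur equally often on the block.
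\end{proof}

The rest of this subsection is not needed for Theorem~\ref{thm1}. It shows that our proof also covers the sequences of order $\alpha\ge5$ treated in~\cite{DP14}.

Let $C_1,\ldots,C_s\in\FF_2^{\NN\times\NN}$ have finitely many nonzero entries in each column. They generate the {\it digital sequence}~\cite{nie87} in which $\xi_a(x_{j,n})$ is the $a$th entry of $C_j(n_0,n_1,\ldots)^\top$. For a finite set $A\subset\NN$ let $\mu_\alpha(A)$ be the sum of its $\alpha$ largest elements, or of all its elements if there are fewer than $\alpha$. The sequence is an {\it order $\alpha$ digital $(t,s)$-sequence over $\FF_2$} \cite{D07,D08} if the following holds for every integer $m>t/\alpha$: whenever $\sum_{j=1}^s\mu_\alpha(A_j)\le\alpha m-t$, the rows $a\in A_j$ of the matrices $C_j$, $1\le j\le s$, truncated to their first $m$ entries, together form a linearly independent family.

\begin{proposition}\label{prop2}
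For $\alpha\ge2$, every order $\alpha$ digital $(t,s)$-sequence over $\FF_2$ is $(t/\alpha)$-balanced.
\end{proposition}

\begin{proof}
Let $m\ge|\bsk|+|\bsb|/2+t/\alpha$ and $A_j=\{1,\ldots,k_j\}\cup\{k_j+b_j\}$. Then $m>t/\alpha$ and $\sum_j\mu_\alpha(A_j)\le\alpha|\bsk|+|\bsb|\le\alpha m-t$. So on a block of length $2^m$ the digits \eqref{eq_digits} of $\bsx_n$ are a surjective affine function of $(n_0,\ldots,n_{m-1})\in\FF_2^m$. Such a function takes all its values equally often.
\end{proof}

\section{Haar series representation of the $\LL_2$ discrepancy}\label{sec_haar}

In this section $\cS_s$ is an arbitrary sequence in $[0,1)^s$.

\subsection{Haar functions}

We set $\xi_0(x)=1$ for all $x$, which lets us treat the constant function like every other Haar function. For $k\in\NN_0$ let $\cI_k$ be the partition of $[0,1)$ according to the digits $\xi_a$ with $1\le a<k$. Thus $\cI_0=\{[0,1)\}$, and for $k\ge1$ the members of $\cI_k$ are the dyadic intervals of length $2^{1-k}$. Up to sign, the Haar functions are
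$$h_{k,I}(x)=(2\xi_k(x)-1)\,1_I(x),\qquad k\in\NN_0,\quad I\in\cI_k,$$
where $1_I$ is the indicator function of $I$.

For $\bsk\in\NN_0^s$ let $\cI_{\bsk}$ be the partition of $[0,1)^s$ into the boxes $I=I_1\times\cdots\times I_s$ with $I_j\in\cI_{k_j}$, and put $h_{\bsk,I}(\bsx)=\prod_{j=1}^sh_{k_j,I_j}(x_j)$. These functions form an orthogonal basis of $L_2([0,1)^s)$, and $\|h_{\bsk,I}\|_2^2=\lambda(I)\ge2^{-|\bsk|}$. Parseval's identity therefore gives
\begin{equation}\label{eq_parseval}
\|f\|_2^2\le\sum_{\bsk\in\NN_0^s}2^{|\bsk|}\sum_{I\in\cI_{\bsk}}\langle f,h_{\bsk,I}\rangle^2
\end{equation}
for every real $f\in L_2([0,1)^s)$.

\begin{lemma}\label{lem_tent}
Let $E_{k,b}=\{x\in[0,1)\,:\,\xi_{k+b}(x)\ne\xi_k(x)\}$. For $k\in\NN_0$, $I\in\cI_k$ and $x\in[0,1)$ we have
$$\int_x^1h_{k,I}(y)\rd y=\sum_{b=1}^\infty2^{-k-b}\,1_{I\cap E_{k,b}}(x).$$
\end{lemma}

\begin{proof}
If $x\notin I$, then $k\ge1$ and both sides vanish. Let $x\in I=[u,v)$. If $\xi_k(x)=0$, the integral equals
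$$x-u=\sum_{b\ge1}2^{-k-b}\xi_{k+b}(x).$$
If $\xi_k(x)=1$, which includes the case $k=0$, it equals
$$v-x=\sum_{b\ge1}2^{-k-b}(1-\xi_{k+b}(x)).$$
In both cases the coefficient of $2^{-k-b}$ is $1_{E_{k,b}}(x)$.
\end{proof}

\subsection{A bound on the $\LL_2$ discrepancy by counting errors}

For $\bsk\in\NN_0^s$ and $\bsb\in\NN^s$ put $E_{\bsk,\bsb}=E_{k_1,b_1}\times\cdots\times E_{k_s,b_s}$.

\begin{lemma}\label{lem_L2}
For every $N\in\NN$ we have
$$N\LL_{2,N}(\cS_s)\le\sum_{\bsb\in\NN^s}2^{-|\bsb|}\Bigg(\sum_{\bsk\in\NN_0^s}2^{-|\bsk|}\sum_{I\in\cI_{\bsk}}D_N(I\cap E_{\bsk,\bsb})^2\Bigg)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $f(\bsy)=D_N([\bszero,\bsy))$, so that $\|f\|_2=N\LL_{2,N}(\cS_s)$. By Fubini's theorem and Lemma~\ref{lem_tent}, whose series converges absolutely and uniformly,
\begin{align*}
\langle f,h_{\bsk,I}\rangle&=\int_{[0,1)^s}\prod_{j=1}^s\left(\int_{x_j}^1h_{k_j,I_j}(y)\rd y\right)\rd D_N(\bsx)\\
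&=2^{-|\bsk|}\sum_{\bsb\in\NN^s}2^{-|\bsb|}D_N(I\cap E_{\bsk,\bsb}).
\end{align*}
Insert this into \eqref{eq_parseval} and take square roots. The triangle inequality for the $\ell_2$ norm over the pairs $(\bsk,I)$ moves the sum over $\bsb$ to the front.
\end{proof}

\section{The proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec_proof}

The following estimate is all that we need to know about counting errors. Here $\{x\}$ denotes the fractional part of $x$, and $2^m$ may be smaller or larger than $N$.

\begin{lemma}\label{lem_count}
Let $\cJ$ be a finite family of pairwise disjoint $m$-fair sets, each of volume at most $v$. Then for every $N\in\NN$ we have
$$\sum_{J\in\cJ}D_N(J)^2\le2^{2m+1}\,v\,\{N/2^m\}.$$
\end{lemma}

\begin{proof}
Write $N=q2^m+R$ with $q\in\NN_0$ and $0\le R<2^m$. For $J\in\cJ$ let $A(J)$ be the number of indices $q2^m\le n<N$ with $\bsx_n\in J$. The first $q$ blocks make no error on $J$, so
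$$D_N(J)=A(J)-R\lambda(J).$$
The remaining $R$ indices lie in a single block. Hence $A(J)$, like $R\lambda(J)$, lies between $0$ and $2^m\lambda(J)$, and so $|D_N(J)|\le2^mv$. By disjointness,
$$\sum_{J\in\cJ}|D_N(J)|\le\sum_{J\in\cJ}\big(A(J)+R\lambda(J)\big)\le2R=2^{m+1}\{N/2^m\}.$$
Multiplying the two bounds gives the claim.
\end{proof}

\begin{trivlist}\item[\hskip\labelsep{\it Proof of Theorem~\ref{thm2}.}]
Fix $\bsb\in\NN^s$ and put $c=\lceil|\bsb|/2+\tau\rceil\ge1$. For given $\bsk$, the sets $I\cap E_{\bsk,\bsb}$ with $I\in\cI_{\bsk}$ are pairwise disjoint. Membership in such a set depends only on the digits \eqref{eq_digits}, and on the set these digits are determined by $\xi_{k_1}(x_1),\ldots,\xi_{k_s}(x_s)$. The set is therefore a disjoint union of at most $2^s$ of the $(\bsk,\bsb)$-cells. So it has volume at most $2^{-|\bsk|}$ and is $(|\bsk|+c)$-fair. Lemma~\ref{lem_count} gives
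\begin{equation}\label{eq_level}
2^{-|\bsk|}\sum_{I\in\cI_{\bsk}}D_N(I\cap E_{\bsk,\bsb})^2\le2^{2c+1}\{N/2^{|\bsk|+c}\}.
\end{equation}

For each $m\ge1$ there are at most $m^{s-1}$ vectors $\bsk$ with $|\bsk|+c=m$, because $k_1,\ldots,k_{s-1}\in\{0,\ldots,m-1\}$ determine $k_s$. Hence the sum of \eqref{eq_level} over all $\bsk$ is at most $2^{2c+1}W$, where
$$W=\sum_{m=1}^\infty m^{s-1}\{N/2^m\}.$$
Since $c\le|\bsb|/2+\tau+1$, Lemma~\ref{lem_L2} yields
\begin{equation}\label{eq_final}
N\LL_{2,N}(\cS_s)\le2^{\tau+3/2}\sqrt W\sum_{\bsb\in\NN^s}2^{-|\bsb|/2}=2^{\tau+3/2}(1+\sqrt2)^s\sqrt W.
\end{equation}

Finally, $\{N/2^m\}=\sum_{i:\,m_i<m}2^{m_i-m}$. Substituting $m=m_i+u$ and using $m_i+u\le(m_i+1)u$, we obtain
$$W=\sum_{i=1}^r\sum_{u=1}^\infty\frac{(m_i+u)^{s-1}}{2^u}\le\left(\sum_{u=1}^\infty\frac{u^{s-1}}{2^u}\right)\sum_{i=1}^r(m_i+1)^{s-1}.$$
The series in parentheses converges and depends only on $s$.\hfill$\Box$
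\end{trivlist}

\begin{trivlist}\item[\hskip\labelsep{\it Proof of Theorem~\ref{thm1}.}]
By Proposition~\ref{prop1}, Theorem~\ref{thm2} applies to the sequence \eqref{eq_seq} with $\tau$ depending only on $s$. For $N\ge2$, both $r=S(N)$ and all the numbers $m_i+1$ are at most $1+\log_2N\le2\log_2N$. This gives both inequalities.\hfill$\Box$
\end{trivlist}

\begin{remark}\rm
Using Proposition~\ref{prop2} instead, we find that every order $\alpha$ digital $(t,s)$-sequence over $\FF_2$ with $\alpha\ge2$ satisfies
$$\LL_{2,N}(\cS_s)\ll_s2^{t/\alpha}\,\frac{(\log N)^{(s-1)/2}}{N}\sqrt{S(N)}\quad\mbox{for all } N\ge2.$$
The role of the order is visible in \eqref{eq_final}. For $\alpha=1$, the proof of Proposition~\ref{prop2} gives Definition~\ref{def_bal} only with $|\bsb|$ in place of $|\bsb|/2$, and the series over $\bsb$ then diverges.
\end{remark}

\section{The proof of Corollary~\ref{cor1}}

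We use the classical passage from sequences to point sets, which goes back to Roth~\cite{Roth}.

\begin{proof}
Let $u\in(0,1]$ and $M=\lceil Nu\rceil\in\{1,\ldots,N\}$. Then $n/N<u$ if and only if $n<M$. For $s=1$, the counting error of the set \eqref{eq_set} on $[0,u)$ is thus $M-Nu\in[0,1)$, which proves the claim.

For $s\ge2$, its counting error on $[0,u)\times[\bszero,\bsy)$, with $\bsy\in[0,1]^{s-1}$, equals
$$D_M([\bszero,\bsy))+(M-Nu)\,y_1\cdots y_{s-1},$$
where $D_M$ refers to the sequence $\cS_{s-1}$. The second term lies in $[0,1)$. Taking the $L_2$ norm first in $\bsy$ and then in $u$, we get
$$N\LL_{2,N}(\cP_{N,s})\le1+\max_{1\le M\le N}M\LL_{2,M}(\cS_{s-1})\ll_s(\log N)^{(s-1)/2}.$$
The last step uses Theorem~\ref{thm1} for $M\ge2$ and the bound $\LL_{2,1}(\cS_{s-1})\le1$ for $M=1$.
\end{proof}

\end{document}
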